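\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\simto}{\stackrel{\sim}{\to}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\length}{length}

\newtheorem{lem}{Lemma}[subsubsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{LEM}{Lemma}[section]
\newtheorem*{theorem}{Theorem}
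\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{situation}[lem]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}

\begin{document}

\title{Frobenius and the $K$-theory of $p$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Geisser--Levine theorem to central simple algebras over fields of characteristic $p$ and small $p$-rank. The $K$-groups have no $p$-torsion, and are uniquely $p$-divisible in degrees above the $p$-rank, for (1) every algebra over a field of $p$-rank one and (2) every algebra of period $p$ over a field of $p$-rank two, such as the function field of a surface over a perfect field. For the $p$-algebras among these, the $K$-groups in degrees at least two are isomorphic to those of the center, and the reduced norm on $K_2$ is bijective. The absence of $p$-torsion fails in $p$-rank three, even in period $p$.
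\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a field of characteristic $p>0$ and finite $p$-rank $e$, so that $[F:F^p]=p^e$. The basic example is the function field of an $e$-dimensional variety over a perfect field. By the theorem of Geisser and Levine \cite{GL}, which builds on \cite{BK} and \cite{Iz}, the groups $K_n(F)$ have no $p$-torsion and are uniquely $p$-divisible for $n>e$.

The $K$-groups of a central simple $F$-algebra $A$ agree with those of $F$ once the index of $A$ is inverted. When $p$ divides the index, this comparison says nothing at $p$.

\begin{question}
Are the groups $K_n(A)$ free of $p$-torsion, and uniquely $p$-divisible for $n>e$?
\end{question}

For $e\geq 3$ the first part has a negative answer, even in period $p$, because of Platonov's algebras with non-trivial $SK_1$ (see \ref{E:platonov}). This leaves the $p$-ranks of curves and surfaces, where we prove the following.

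\begin{theorem}
Suppose that $e\leq 1$, or that $e=2$ and $p^2$ does not divide $\per(A)$.
\begin{enumerate}
\item For every $n$, the group $K_n(A)$ has no $p$-torsion.
\item For every $n>e$, the group $K_n(A)$ is uniquely $p$-divisible.
\item If $\per(A)=p^r$, then the transfer $K_n(F^{1/p^r})\to K_n(A)$ is bijective for every $n\geq e$, and the reduced norm $K_2(A)\to K_2(F)$ is bijective.
\end{enumerate}
\end{theorem}

The fields $F^{1/p^r}$ and $F$ are isomorphic, so (3) gives $K_n(A)\cong K_n(F)$ for all $n\geq e$. For algebras of period $p$, we conclude that $p$-torsion can occur exactly when $e\geq 3$. Nothing is assumed about the Galois group of $F$, and the case $e=2$ includes division algebras of index $p^2$. We do not settle the Question when $e=2$ and $p^2$ divides the period, nor its second part when $e\geq 3$.

Earlier comparisons of the higher $K$-groups of $A$ and $F$ restrict either the field or the index. Rehmann and Stuhler \cite{RS} studied $K_2$ over arithmetic fields. Local fields were treated in all degrees by Suslin and Yufryakov \cite{SY} and by Hesselholt, Larsen and Lindenstrauss \cite{HLL}. Matsukawa \cite{Ma} has recently studied the problem over local, global and higher local fields, and we claim no novelty for the particular cases covered there. Over general fields, the reduced norm on $K_2$ is injective in square-free index (\cite{Ro}, \cite{MS}, \cite{KL}), and Kahn and Levine \cite{KL} compute twisted motivic cohomology when the index is square-free and prime to the characteristic. To our knowledge, the Theorem is new in degrees $n\geq 2$ for algebras of index $p^2$ over function fields of surfaces, and for algebras of arbitrary index over general fields of $p$-rank one.

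We use the spectral sequence of Kahn and Levine, which computes $K_\ast(A)$ from \emph{twisted cycles}. These are cycles on simplices in which the multiplicity of each component is divisible by the index of $A$ along it. Pullback by the Frobenius of the simplex is homotopic to the identity, and a count of degrees shows that it makes every cycle of codimension at least $e$ twisted. This determines the twisted higher Chow groups in codimension at least $e$, for every period and every $p$-rank. When $e=2$ only divisors remain. We handle them by passing to perfected simplices, whose function fields again have $p$-rank two, and patching reduced norms along the faces with an Artin--Schreier cover. In the untwisted setting, the action of Frobenius on cycle complexes goes back to \cite{GL}, and the use of semilocal simplices to \cite{SV} and \cite{GL}.

Section \ref{S:background} states the results that we quote. Section \ref{S:cycles} computes the twisted higher Chow groups. Section \ref{S:results} proves the Theorem and applies it to noncommutative curves and surfaces. An appendix contains two acyclicity lemmas.

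\section{Background}\label{S:background}

Throughout, $F$ is a field of characteristic $p$ and finite $p$-rank $e$, and $A$ is a central simple $F$-algebra. A simplicial group is \emph{acyclic} if all of its homotopy groups, including $\pi_0$, are trivial.

\subsection{Algebra}

General references for this material are \cite{GS} and \cite{Dr}.

\subsubsection{$p$-algebras and differential forms}\label{SS:forms}

A \emph{$p$-algebra} is a central simple algebra of $p$-power period. Frobenius acts on the Brauer group as multiplication by $p$, so a class over a field $K$ of period dividing $p^r$ is split by $K^{1/p^r}$. A finitely generated extension of $F$ of transcendence degree $d$ has $p$-rank $e+d$.

All differentials are absolute. We write $Z^b$ for the closed $b$-forms and $C$ for the Cartier operator. Let $T$ be a regular semilocal $\F_p$-algebra with a finite $p$-basis. The exact sequence of \'etale sheaves
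$$0\to\G_m/p\xrightarrow{\dlog}Z^1\xrightarrow{1-C}\Omega^1\to 0$$
gives a functorial isomorphism
\begin{equation}\label{Eq:brauer}
\Omega^1_T/(1-C)Z^1_T\simto\Br(T)[p].
\end{equation}
It extends to filtered unions of such rings. Over a field, with the appropriate sign convention, $a\dlog b$ corresponds to the cyclic algebra $[a,b)$ of degree $p$.

Suppose that a ring $T$ has a $p$-basis $x,y$. Then $\Omega^2_T$ is free on $\omega=\dlog x\wedge\dlog y$, every $2$-form is closed, and
$$C\Big(\sum_{0\leq i,j<p}c_{ij}^px^iy^j\,\omega\Big)=c_{00}\,\omega.$$
Writing $\wp(c)=c^p-c$, we find that
\begin{equation}\label{Eq:image}
b\,\omega\in(1-C)\Omega^2_T\quad\Longleftrightarrow\quad
b\in\wp(T)+\sum_{\substack{0\leq i,j<p\\(i,j)\neq(0,0)}}T^px^iy^j.
\end{equation}

\subsubsection{Reduced norms}

\begin{notn}
For a commutative $F$-algebra $T$, put $A_T=A\otimes_FT$ and $N(T)=\Nrd(A_T^\times)\subset T^\times$.
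\end{notn}

For a field $E$, the group $N(E)$ is generated by the norms from the finite extensions of $E$ that split $A$. It therefore depends only on the Brauer class, and $\Nm_{L/E}N(L)\subset N(E)$ for every finite extension $L/E$.

We need the characteristic $p$ form of the Merkurjev--Suslin criterion for reduced norms \cite[Th\'eor\`eme 6]{Gi}.

\begin{thm}[Gille]\label{T:gille}
Let $L$ be a field of characteristic $p$, and let $b\in L$ and $v,w\in L^\times$. If $b\dlog w\wedge\dlog v\in(1-C)Z^2_L$, then $v$ is a reduced norm from $[b,w)$.
\end{thm}

\begin{lem}\label{L:generic}
Suppose $F$ is infinite. Let $T$ be a filtered union of regular semilocal domains containing $F$, and let $E$ be its fraction field. Then $N(T)=T^\times\cap N(E)$.
\end{lem}
\begin{proof}
We may assume that $T$ is itself regular and semilocal. For $u\in T^\times$, the equation $\Nrd(g)=u$ defines an $\SL_1(A)$-torsor over $T$. By the theorem of Fedorov and Panin \cite{FP}, a generically trivial torsor under a reductive group over a regular semilocal domain containing an infinite field is trivial.
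\end{proof}

For $n\leq 2$ there is a reduced norm $\Nrd:K_n(A)\to K_n(F)$; for $n=2$ see \cite[\S5]{Su}. If $L$ splits $A$, then its composite with $K_n(F)\to K_n(L)$ is the restriction $K_n(A)\to K_n(A_L)$ followed by the Morita isomorphism.

\subsection{Cycles}

\subsubsection{The untwisted case}

Let $\Delta^n=\spec F[t_0,\ldots,t_n]/(\sum t_i-1)$. Let $z^q(n)$ be the free abelian group on the codimension $q$ points of $\Delta^n$ whose closures meet all faces properly. These groups form Bloch's simplicial abelian group $z^q$ \cite{Bl}, and $\CH^q(F,n)=\pi_n(z^q)$.

\begin{thm}[Geisser--Levine]\label{T:GL}
\leavevmode
\begin{enumerate}
\item The group $\CH^q(F,n)$ has no $p$-torsion. It is uniquely $p$-divisible unless $n=q\leq e$.
\item If $T$ is a semilocal ring of a smooth $F$-variety, then $\dlog$ induces a natural isomorphism
$$K_b(T;\Z/p)\simto\ker(1-C:Z^b_T\to\Omega^b_T).$$
\end{enumerate}
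\end{thm}

For (1), the main theorem of \cite{GL} says that $\pi_n(z^q/p)=0$ for $n\neq q$, while $\pi_q(z^q/p)=K^M_q(F)/p$ embeds in $\Omega^q_F$ by \cite{BK}. Statement (2) is proved for local rings in \cite[\S8]{GL}; an imperfect base field is handled by passing to a limit. The semilocal case follows because the Gersten resolution \cite[\S7]{Qu} identifies $K_b(T;\Z/p)$ with the global sections of the associated Zariski sheaf.

\subsubsection{Twisted cycles}

For a field $K\supset F$, the map $M\mapsto\dim_K(M)/\deg A$ identifies $K_0(A_K)$ with $\ind(A_K)\Z$.

\begin{defn}
The group of \emph{twisted cycles} is
$$z^q_A(n)=\bigoplus_zK_0(A_{\kappa(z)})=\bigoplus_z\ind(A_{\kappa(z)})\Z\cdot[z]\ \subset\ z^q(n),$$
where $z$ runs over the generators of $z^q(n)$. We write $\CH^q(A,n)=\pi_n(z^q_A)$.
\end{defn}

The simplicial structure is given by derived pullback of modules. This commutes with forgetting the action of $A$, so $z^q_A$ is a simplicial subgroup of $z^q$. Note that $\CH^q(A,n)=0$ unless $0\leq q\leq n$.

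\begin{thm}[Kahn--Levine]\label{T:KL}
There is a strongly convergent spectral sequence
$$E_1^{q,n}=\CH^q(A,n)\Longrightarrow K_n(A),\qquad d_s:E_s^{q,n}\to E_s^{q+s,n-1}.$$
\end{thm}

This is the homotopy coniveau spectral sequence of \cite[Corollary 6.1.4]{KL}, constructed there for a sheaf of Azumaya algebras on a variety. The construction commutes with flat pullback. The form above follows by spreading $A$ out over smooth $\F_p$-varieties and taking the limit over open subsets and over finitely generated subfields of $F$.

\section{Twisted cycles and Frobenius}\label{S:cycles}

\subsection{Cycles of high codimension}

\subsubsection{A homotopy}

Let $\phi:\Delta^n\to\Delta^n$ be the $F$-morphism $(t_i)\mapsto(t_i^p)$. It is finite and flat of degree $p^n$. Since the $p$th power map is additive, $\phi$ commutes with the cosimplicial structure maps.

\begin{lem}\label{L:homotopy}
Flat pullback by $\phi$ defines endomorphisms of $z^q$ and $z^q_A$, and each is simplicially homotopic to the identity.
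\end{lem}
\begin{proof}
The $n$-simplices of the simplicial interval correspond to the final segments $J\subset\{0,\ldots,n\}$. For such a $J$, put $s=\sum_{j\in J}t_j$ and define
$$\phi_J:\Delta^n\to\Delta^n,\qquad(t_i)\mapsto\big((1-s)t_i+st_i^p\big).$$
The empty segment gives the identity and the full segment gives $\phi$. For a monotone map $g:[m]\to[n]$, inducing $g:\Delta^m\to\Delta^n$, we have
\begin{equation}\label{Eq:commute}
\phi_J\circ g=g\circ\phi_{g^{-1}J}.
\end{equation}

We claim that $\phi_J$ is quasi-finite. On the fiber over a geometric point $(c_i)$, summing the equations over $J$ gives
$$(1-s)s+s^{p+1}=\sum_{j\in J}c_j,$$
so $s$ takes finitely many values. For each value, the polynomial $(1-s)X+sX^p$ is non-constant, so each $t_i$ takes finitely many values. This proves the claim. Since source and target are smooth of the same dimension, $\phi_J$ is flat.

Applying (\ref{Eq:commute}) to face inclusions shows that $\phi_J^\ast$ preserves $z^q(n)$. It also preserves $z^q_A(n)$, because the index over an extension field divides the index over the base. In (\ref{Eq:commute}) all inverse images of a cycle in $z^q(n)$ have the expected codimension, so functoriality of pullback gives $g^\ast\phi_J^\ast=\phi_{g^{-1}J}^\ast g^\ast$. Thus the maps $\phi_J^\ast$ form the required homotopy.
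\end{proof}

\subsubsection{A count of degrees}

\begin{prop}\label{P:high}
If $A$ is a $p$-algebra and $q\geq e$, then the inclusion $z^q_A\to z^q$ is a homotopy equivalence. In particular, $\CH^q(A,n)\cong\CH^q(F,n)$ for all $n$.
\end{prop}
\begin{proof}
Let $\per(A)=p^r$ and $\psi=\phi^r$. We show that $\psi^\ast$ carries $z^q$ into $z^q_A$. By \ref{L:homotopy}, it is then a homotopy inverse of the inclusion.

Let $z\in\Delta^n$ be a point of codimension $q$ with residue field $K$. The fiber $\psi^{-1}(z)$ has a single point $z'$, with residue field
$$K'=K\big(t_1^{1/p^r},\ldots,t_n^{1/p^r}\big)\subset K^{1/p^r}.$$
We have $\psi^\ast[z]=m[z']$, where $m[K':K]=p^{rn}$. Since $K$ has $p$-rank $e+n-q$,
$$[K^{1/p^r}:K']=\frac{p^{r(e+n-q)}}{[K':K]}=\frac{m}{p^{r(q-e)}}.$$
The field $K^{1/p^r}$ splits $A$, so $\ind(A_{K'})$ divides this degree. As $q\geq e$, it divides $m$.
\end{proof}

\subsection{Divisors}

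\subsubsection{Perfected simplices}

\begin{situation}\label{Sit}
For the rest of this section, $e=2$ and $\per(A)$ divides $p$. We fix a $p$-basis $x,y$ of $F$ and put $\omega=\dlog x\wedge\dlog y$. We also fix $\eta\in\Omega^1_F$ representing $[A]$ under (\ref{Eq:brauer}). Note that $F$ is infinite.
\end{situation}

Let $S_n$ be the semilocal ring of $\Delta^n$ at its vertices. The rings $S_n$ form a simplicial $F$-algebra on which $\phi$ acts. Define
$$P_\bullet=\varinjlim\big(S_\bullet\xrightarrow{\phi^\ast}S_\bullet\xrightarrow{\phi^\ast}\cdots\big).$$
Thus $P_n$ is obtained from $S_n$ by adjoining all $p$-power roots of the $t_i$. It is a semilocal normal domain whose maximal ideals correspond to the vertices and have residue field $F$.

The ring $P_n$ is a localization of the tensor product of $F$ with a perfect $\F_p$-algebra. Hence $x,y$ is a $p$-basis of $P_n$, and of every \'etale $P_n$-algebra. In particular, $\Omega^2_{P_\bullet}=P_\bullet\,\omega$, and $C$ is a simplicial endomorphism of this group.

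\begin{lem}\label{L:divisors}
There is an isomorphism $\CH^1(A,n)\cong\pi_n\big(N(P_\bullet)/N(F)\big)$.
\end{lem}
\begin{proof}
Taking divisors identifies $S_\bullet^\times/F^\times$ with $z^1$, compatibly with $\phi^\ast$. Evaluation at a vertex shows that $F^\times\cap N(S_n)=N(F)$. We will prove that $\dv N(S_n)=z^1_A(n)$. It follows that $N(P_\bullet)/N(F)$ is the colimit of $z^1_A$ along $\phi^\ast$, and \ref{L:homotopy} gives the result.

Let $E=F(\Delta^n)$ and $\Lambda=A\otimes_F\ms O(\Delta^n)$. Let $g\in\Lambda$ be invertible in $A_E$, and let $z$ be a point of codimension one. Multiplication by $g$ has determinant $\Nrd(g)^{\deg A}$, and a simple $A_{\kappa(z)}$-module has dimension $\deg A\cdot\ind(A_{\kappa(z)})$. Therefore
\begin{equation}\label{Eq:length}
v_z(\Nrd g)=\ind(A_{\kappa(z)})\cdot\length_{\Lambda_z}(\Lambda_z/\Lambda_zg).
\end{equation}

Let $\ms T$ be the category of finitely generated $\Lambda$-modules that are torsion over $\ms O(\Delta^n)$, and consider the localization sequence
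$$K_1(A_E)\to K_0(\ms T)\to G_0(\Lambda)\to K_0(A_E).$$
The last map is injective, because $\Lambda$ is a polynomial ring over $A$ and so $G_0(\Lambda)=K_0(A)$. Hence the first map is surjective. Each simple $A_{\kappa(z)}$-module extends to an object of $\ms T$ supported on the closure of $z$. By (\ref{Eq:length}), we conclude that
$$\dv N(E)=\bigoplus_z\ind(A_{\kappa(z)})\Z\cdot[z],$$
the sum being over all points of codimension one. An element of $N(E)$ has divisor in $z^1(n)$ if and only if it lies in $S_n^\times$, and $S_n^\times\cap N(E)=N(S_n)$ by \ref{L:generic}.
\end{proof}

\subsubsection{Recognizing reduced norms}

\begin{lem}\label{L:necessary}
If $u\in N(P_n)$, then $\eta\wedge\dlog u\in(1-C)\Omega^2_{P_n}$.
\end{lem}
\begin{proof}
Since $P_n$ is semilocal with infinite residue fields, every unit of $A_{P_n}$ is a product of two units whose reduced characteristic polynomials are separable at each vertex. We may thus assume that $u=\Nrd(g)$ for such a unit $g$. Then $T=P_n[g]$ is a maximal \'etale subalgebra of $A_{P_n}$. It splits $A$, and $u=\Nm_{T/P_n}(g)$.

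By (\ref{Eq:brauer}), $\eta=(1-C)\xi$ for some $\xi\in Z^1_T$. Since $C$ is multiplicative and fixes $\dlog g$,
$$\eta\wedge\dlog g=(1-C)(\xi\wedge\dlog g).$$
Now apply the trace of $T/P_n$, which commutes with $C$ and sends $\dlog g$ to $\dlog u$.
\end{proof}

\begin{lem}\label{L:sufficient}
Let $E\supset F$ be a field of $p$-rank two, and let $u\in E^\times$. If $\eta\wedge\dlog u\in(1-C)\Omega^2_E$, then $u\in N(E)$.
\end{lem}
\begin{proof}
If $u=a^p$ with $a\in E$, then $u$ is the norm of $a^{1/p}$ from the splitting field $E^{1/p}$, which has degree $p^2$.

Otherwise, complete $u$ to a $p$-basis $u,w$ of $E$ and write $\eta=a\dlog u+b\dlog w$. By (\ref{Eq:image}), the hypothesis says that
$$b\in\wp(E)+\sum_{(i,j)\neq(0,0)}E^pu^iw^j.$$
Let $L=E(v)$ with $v^p=u$. Then $v,w$ is a $p$-basis of $L$, and $E=\sum_jL^pw^j$. Since $du=0$ in $\Omega^1_L$, the algebra $A_L$ is Brauer equivalent to $[b,w)$.

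We claim that $b$ lies in the group
$$W=\wp(L)+\sum_{(i,j)\neq(0,0)}L^pv^iw^j.$$
Consider a term $c^pu^iw^j=(cv^i)^pw^j$ with $c\in E$. If $j\neq 0$, it visibly lies in $W$. If $j=0$, then $i\neq 0$, and modulo $\wp(L)$ the term is congruent to
$$cv^i\in\sum_kL^pv^iw^k\subset W.$$
This proves the claim. By (\ref{Eq:image}) and \ref{T:gille}, we have $v\in N(L)$. Hence $u=\Nm_{L/E}(v)\in N(E)$.
\end{proof}

\subsubsection{Patching along the faces}

Suppose that a unit on a simplex restricts to a reduced norm on every face. The elements of $A$ that exhibit this need not agree where two faces meet. The next proposition shows that they can be chosen to agree.

\begin{prop}\label{P:patch}
Let $m\geq 1$, and let $u\in P_m^\times$ satisfy $d_iu\in N(P_{m-1})$ for all $i$. Then there is $u'\in N(P_m)$ with $d_iu'=d_iu$ for all $i$.
\end{prop}
\begin{proof}
Let $\nu_\bullet$ and $B_\bullet$ be the kernel and image of $1-C$ on $\Omega^2_{P_\bullet}=P_\bullet\,\omega$. The groups $P_\bullet$ and $\nu_\bullet$ are acyclic by \ref{L:units} and \ref{L:nu}. Hence $B_\bullet$ is acyclic, so it is a contractible Kan complex.

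By \ref{L:necessary}, the faces of $\eta\wedge\dlog u$ lie in $B_{m-1}$. They are therefore the faces of some $\beta\in B_m$. Writing $I=\bigcap_i\ker(d_i:P_m\to P_{m-1})$, we obtain
$$\eta\wedge\dlog u=\beta+c\,\omega\qquad\text{with }c\in I.$$

Consider the finite \'etale $P_m$-algebra
$$T=P_m[\theta]/(\theta^p-\theta-c).$$
In $\Omega^2_T$ we have $c\,\omega=(1-C)(\theta^p\omega)$, so $\eta\wedge\dlog u\in(1-C)\Omega^2_T$. The ring $T$ is a finite product of domains. Each factor is a filtered union of regular semilocal domains, and its fraction field has $p$-basis $x,y$. By \ref{L:sufficient} and \ref{L:generic}, it follows that $u\in N(T)$.

Since $c\in I$, there is a homomorphism of $P_m$-algebras $T\to P_m/I$ sending $\theta$ to $0$. Thus the image of $u$ in $P_m/I$ is the reduced norm of a unit $\bar g\in A_{P_m/I}$. Every vertex lies on a face, so $I$ is contained in the Jacobson radical of $P_m$. Any lift $g\in A_{P_m}$ of $\bar g$ is therefore a unit, and we take $u'=\Nrd(g)$.
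\end{proof}

\begin{cor}\label{C:weight one}
In Situation \ref{Sit}, we have $\CH^1(A,1)\cong N(F)$, and $\CH^1(A,n)=0$ for $n\neq 1$.
\end{cor}
\begin{proof}
By \ref{L:divisors}, it suffices to show that $N(P_\bullet)$ is acyclic. Let $f\in N(P_n)$ have all faces equal to $1$; for $n=0$ this is no condition. By \ref{L:units}, some $u\in P_{n+1}^\times$ has faces $(f,1,\ldots,1)$. By \ref{P:patch}, some element of $N(P_{n+1})$ has the same faces.
\end{proof}

\section{$K$-theory results}\label{S:results}

\subsection{Algebras over a field}

\subsubsection{Torsion and divisibility}

\begin{thm}\label{T:main}
Suppose that $e\leq 1$, or that $e=2$ and $p^2$ does not divide $\per(A)$. Then $K_n(A)$ has no $p$-torsion for any $n$, and it is uniquely $p$-divisible for $n>e$.
\end{thm}
\begin{proof}
Localize the spectral sequence of \ref{T:KL} at $p$. We claim that on every page the following holds:
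\begin{enumerate}
\item[$(\ast)$] $E_s^{q,n}$ is torsion free, and it is a $\Q$-vector space unless $n=q\leq e$.
\end{enumerate}

The simplicial group $z^q_A\otimes\Z_{(p)}$ depends only on the $p$-primary part of $[A]$. To check $(\ast)$ on the first page, we may therefore assume that $A$ is a $p$-algebra. For $q\geq e$, the claim follows from \ref{P:high} and \ref{T:GL}(1). For $q=0$, it holds because $z^0_A$ is the constant simplicial group $\ind(A)\Z$. The only other case is $e=2$ and $q=1$. There it follows from \ref{C:weight one}, since $F^\times$ has no $p$-torsion.

A differential leaving $E_s^{q,n}$ vanishes unless $q+s\leq n-1$. Given $(\ast)$ on page $s$, every non-zero differential thus maps a $\Q$-vector space to a torsion free group. The kernel and image of such a map are $\Q$-vector spaces. The quotient of a torsion free group by a divisible subgroup is torsion free. Hence $(\ast)$ passes to page $s+1$.

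We conclude that $K_n(A)\otimes\Z_{(p)}$ has a finite filtration whose quotients are torsion free, and are $\Q$-vector spaces when $n>e$. The kernel and cokernel of multiplication by $p$ are unchanged by localization at $p$, so the theorem follows.
\end{proof}

\subsubsection{Comparison with the center}

Suppose $\per(A)=p^r$, and put $L=F^{1/p^r}$. Since $L$ splits $A$, Morita equivalence and restriction of scalars give a transfer
$$\tau:K_n(L)\cong K_n(A_L)\to K_n(A).$$

\begin{thm}\label{T:transfer}
Let $A$ be a $p$-algebra satisfying the hypothesis of \ref{T:main}. Then $\tau$ is bijective for all $n\geq e$, and $\Nrd:K_n(A)\to K_n(F)$ is bijective for $e\leq n\leq 2$.
\end{thm}
\begin{proof}
If $e=0$, then $A$ is split, so assume $e\geq 1$. Both composites of $\tau$ with the restriction $K_n(A)\to K_n(A_L)$ are multiplication by $[L:F]=p^{re}$. (For $\res\circ\,\tau$, apply additivity to a composition series of the local Artinian ring $L\otimes_FL$.) Hence $\tau$ becomes bijective after inverting $p$. For $n>e$ its source and target are uniquely $p$-divisible by \ref{T:main}, so $\tau$ is bijective. The same argument applies to $\Nm_{L/F}:K_n(L)\to K_n(F)$.

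The map $\Nm_{L/F}$ is also bijective for $n=e$. To see this, identify $L$ with $F$ by $a\mapsto a^{p^r}$. As $e\leq 2$, the group $K_e(F)$ is generated by symbols, so $\res_{L/F}$ becomes multiplication by $p^{re}$. The relation $\Nm_{L/F}\circ\res_{L/F}=p^{re}$ and the absence of $p$-torsion then show that $\Nm_{L/F}$ becomes the identity.

Now let $e\leq n\leq 2$. The maps $\Nrd\circ\,\tau$ and $\Nm_{L/F}$ have the same composite with $\res_{L/F}$, namely multiplication by $p^{re}$. Since $K_n(F)$ has no $p$-torsion, $\res_{L/F}$ is injective, and so
$$\Nrd\circ\,\tau=\Nm_{L/F}.$$
Thus $\Nrd$ is surjective, and it becomes bijective after inverting $p$. Its kernel is then $p$-primary torsion, which vanishes by \ref{T:main}. Both $\Nrd$ and $\tau$ are therefore bijective.
\end{proof}

This completes the proof of the Theorem of the introduction. In $p$-rank one the comparison extends to degree zero.

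\begin{cor}
If $e=1$ and $D$ is a central division $F$-algebra of period $p^r$, then $\tau:K_n(F^{1/p^r})\to K_n(D)$ is bijective for all $n\geq 0$.
\end{cor}
\begin{proof}
Only $n=0$ remains. The splitting field $L=F^{1/p^r}$ has degree $p^r$, so $D$ has degree $p^r$. A simple $D_L$-module then has dimension $p^{2r}$ over $F$, so it is free of rank one over $D$.
\end{proof}

\subsubsection{The limits of the theorem}

\begin{example}\label{E:platonov}
Let $k=\F_p((z))$, and let $M_1$ and $M_2$ be distinct cyclic extensions of $k$ of degree $p$. The field $F=k((x))((y))$ has $p$-rank three, and the product of cyclic algebras
$$A=(M_1/k,x)\otimes_F(M_2/k,y)$$
has period $p$. By Platonov's formula (\cite{Pl}, \cite{Dr}) and local class field theory,
$$SK_1(A)\cong\frac{\Br(M_1M_2/k)}{\Br(M_1/k)+\Br(M_2/k)}\cong\Z/p.$$
This group survives purely transcendental extension of $F$. Hence $K_1$ of an algebra of period $p$ can have $p$-torsion for every $e\geq 3$.
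\end{example}

\begin{remark}
The restriction on the period for $e=2$ comes from \ref{L:sufficient}, which reduces to an algebra of degree $p$ so that \ref{T:gille} applies. In period $p^r$ the analogous reduction leads to a cyclic algebra of degree $p^r$, and we have no substitute for \ref{T:gille} there.
\end{remark}

\subsection{Algebras over curves and surfaces}

\subsubsection{Coherent algebras}

For a coherent sheaf of algebras $\ms A$ on a Noetherian scheme $X$, write $G_n(X,\ms A)$ for the $K$-groups of the category of coherent $\ms A$-modules.

\begin{cor}\label{C:schemes}
Let $X$ be a scheme of finite type and dimension $d\leq 2$ over a perfect field of characteristic $p$, and let $\ms A$ be a coherent $\ms O_X$-algebra. Assume that for each point $\xi$ of dimension two, no simple quotient of $\ms A_\xi$ has period divisible by $p^2$ over its center. Then $G_n(X,\ms A)$ has no $p$-torsion for $n\geq d$ and is uniquely $p$-divisible for $n>d$.
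\end{cor}
\begin{proof}
The assertion is equivalent to the vanishing of $G_n(X,\ms A;\Z/p)$ for $n>d$. Filter coherent modules by the dimension of their support. By localization and d\'evissage \cite{Qu}, it suffices to show that $K_n(B;\Z/p)=0$ for $n>d$ whenever $B$ is a simple quotient of $\ms A\otimes\kappa(\xi)$ for some $\xi\in X$. The center of $B$ is finite over $\kappa(\xi)$, so its $p$-rank is the dimension of $\xi$. By \ref{T:main}, $K_n(B)$ is $p$-divisible and $K_{n-1}(B)$ has no $p$-torsion, as required.
\end{proof}

\subsubsection{Twisted surfaces}

\begin{cor}
Let $X$ be a smooth surface over a perfect field of characteristic $p$, and let $\alpha\in\operatorname{H}^2(X,\G_m)$ have order not divisible by $p^2$. For the category of coherent $\alpha$-twisted sheaves, $K_2$ has no $p$-torsion and $K_n$ is uniquely $p$-divisible for $n\geq 3$.
\end{cor}
\begin{proof}
On a regular surface there is a locally free $\alpha$-twisted sheaf of positive rank, and twisted sheaves are equivalent to modules over its endomorphism algebra \cite[\S3.1]{Li}. Apply \ref{C:schemes} to that algebra.
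\end{proof}

\appendix

\section{Two facts about perfected simplices}

We work in Situation \ref{Sit}. Acyclicity statements of the following kind are familiar for ordinary semilocal simplices (\cite{SV}, \cite{GL}). We give direct proofs for $P_\bullet$.

\begin{LEM}\label{L:units}
For every finite-dimensional $F$-algebra $B$, the simplicial groups $B\otimes_FP_\bullet$ and $(B\otimes_FP_\bullet)^\times$ are acyclic.
\end{LEM}
\begin{proof}
The element $t_0\in P_1$ has faces $0$ and $1$. Hence $1=0$ in the graded ring $\pi_\ast(P_\bullet)$, so this ring vanishes. Additively, $B\otimes P_\bullet$ is a finite sum of copies of $P_\bullet$, so it is acyclic too.

Let $g\in(B\otimes P_n)^\times$ have all faces equal to $1$. By the additive case, applied to $g-1$, some $h\in B\otimes P_{n+1}$ has faces $(g,1,\ldots,1)$. Every vertex of $\Delta^{n+1}$ lies on a face, so $h$ is invertible at each vertex. Thus $h$ is a unit.
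\end{proof}

\begin{LEM}\label{L:nu}
The simplicial group $\nu_\bullet=\ker(1-C:\Omega^2_{P_\bullet}\to\Omega^2_{P_\bullet})$ is acyclic.
\end{LEM}
\begin{proof}
Let $\ms K_n$ be the $1$-connective cover of the spectrum $K(P_n)$. The natural map $B\GL(P_n)\to\Omega^\infty\ms K_n$ is a homology isomorphism for each $n$, so the same is true after geometric realization. By \ref{L:units}, applied to matrix algebras, $|B\GL(P_\bullet)|$ is contractible. Thus $\Omega^\infty|\ms K_\bullet|\simeq|\Omega^\infty\ms K_\bullet|$ is an infinite loop space with the homology of a point. It follows that $|\ms K_\bullet|=0$, and hence that $|\ms K_\bullet/p|=0$.

Since $K_0(P_n)=\Z$, we have $\pi_b(\ms K_n/p)=K_b(P_n;\Z/p)$ for $b\geq 1$. For $b=1$ this group is $P_n^\times/p$. Passing to the colimit in \ref{T:GL}(2), we see that it is $\nu_n$ for $b=2$, and that it vanishes for $b\geq 3$ because $\Omega^b_{P_n}=0$. So there is a fiber sequence of simplicial spectra
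$$\Sigma^2H(\nu_\bullet)\to\ms K_\bullet/p\to\Sigma H(P_\bullet^\times/p),$$
where $H$ denotes the Eilenberg--Mac\,Lane spectrum. The group $P_\bullet^\times$ is acyclic and has no $p$-torsion, so $P_\bullet^\times/p$ is acyclic. The second and third terms therefore have trivial realization, and so does the first.
\end{proof}

\end{document}
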